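\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\G}{SL_2(\mathbb{C})}
\newcommand{\PG}{PSL_2(\mathbb{C})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tng}[1]{\,\tikz[baseline=-0.6ex,scale=.25,thick]{\draw #1;}\,}
\newcommand{\Tx}{\tng{(1,-1)--(.25,-.25) (-.25,.25)--(-1,1) (-1,-1)--(1,1)}}
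\newcommand{\Tz}{\tng{(-1,-1)..controls(-.2,0)..(-1,1) (1,-1)..controls(.2,0)..(1,1)}}
\newcommand{\Ti}{\tng{(-1,-1)..controls(0,-.2)..(1,-1) (-1,1)..controls(0,.2)..(1,1)}}

\title[A Writhe Modulo $4$ and Skein Algebras]{A Writhe Modulo $4$ and Skein Algebras at $4$th Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Frohman, Kania-Bartoszynska
and L\^e: if $M$ is an oriented three-manifold with no $2$-torsion in
$H_1(M;\bZ)$, then the skein algebras $K^0_{\pm\bi}(M)$ and $K^0_{\pm1}(M)$
are naturally isomorphic. A framed link that represents $0$ in
$H_1(M;\bZ_2)$ becomes null-homologous when twice some other link is
subtracted from it, and the self-linking number of the difference is well
defined modulo $4$. The isomorphism multiplies each link by a fourth root of
unity read off from this number and from the number of components. No
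presentation of $M$ is used.
\end{abstract}

\maketitle

{\bf MSC2020 Classification}: 57K31

\section{Introduction}

The Kauffman bracket skein module $K_\zeta(M)$ of an oriented three-manifold
is spanned by framed links, subject to two local relations that depend on a
nonzero complex number $\zeta$. At $\zeta=-1$ it is an algebra, which
Bullock and Przytycki--Sikora identified with the ring of $\G$-characters of
$\pi_1(M)$ \cite{Bu,PS}.

Call a link {\bf even} if it represents $0$ in $H_1(M;\bZ_2)$, and let
$K^0_\zeta(M)$ be the span of the even links. Frohman, Kania-Bartoszynska
and L\^e \cite{FKL} made $K^0_{\pm\bi}(M)$ into an algebra, with product
\be L\cdot L'=(-1)^{\lk_2(L,L')}\,L\sqcup L', \ee
where $\lk_2$ is the linking number modulo $2$. Their main theorem identifies
this algebra with $K^0_{\pm1}(M)$ when $M$ is compact and $H_1(M;\bZ)$ has no
$2$-torsion. The purpose of this paper is to prove that theorem directly, in
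the following form.

\medskip
{\bf Theorem \ref{main}} {\em Let $M$ be an oriented three-manifold with no
$2$-torsion in $H_1(M;\bZ)$. For every $\zeta\ne0$ there is a canonical
linear isomorphism $K^0_{\bi\zeta}(M)\to K^0_\zeta(M)$, and it is an
isomorphism of algebras when $\zeta^4=1$. In particular, the algebras
$K^0_{\pm\bi}(M)$ and $K^0_{\pm1}(M)$ are isomorphic.}
\medskip

The isomorphism is
\be\label{formula} L\mapsto(-1)^{n(L)}\,\bi^{-w(L)}\,L. \ee
Here $n(L)$ is the number of components of $L$, and $w(L)\in\bZ_4$ is the
self-linking number of any null-homologous cycle of the form $z=L-2J$. Two
such cycles differ by $2d$, where $d$ is null-homologous because there is no
$2$-torsion. Thus $w$ is well defined for the same reason that
$(z+2d)^2\equiv z^2\pmod 4$ for integers. The rest of the proof takes place
in a ball.

There are two earlier proofs. The one in \cite{FKL} extends March\'e's
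theorem on surfaces \cite{Ma} to arbitrary diagrams, applies it to a Heegaard
surface, and checks compatibility with compound handle-slides. A further
argument by stabilization removes the dependence on the surface. Detcherry
\cite{D} recently described every graded piece of $K_{\pm\bi}(M)$ as a vector
space, for any closed $M$, and recovered the closed case of the theorem as a
corollary. He works in the exterior of a surgery link with even framings, and
controls the signs created by handle-slides using the cube map on
$H^1(M;\bZ_2)$. Both proofs define the rescaling in a piece of $M$ and then
have to show that it descends to $M$. Here it is defined in $M$ from the
start, so that step is absent.

The idea of rescaling links is not new. Barrett \cite{Ba} used it to pass
from $\zeta$ to $-\zeta$. The work closest in method to this paper is that of
Sikora \cite{S}, who rescaled by a $\bZ_4$-valued self-linking number in
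submanifolds of rational homology spheres without $2$-torsion, and in
thickened surfaces. The factor in (\ref{formula}), with $w$ the writhe of a
diagram, appears in \cite[Theorem 5.4]{FKL} and \cite[Section 5.2]{D}, and
Lemma \ref{triple} below is a condensed form of the computation in
\cite[Proposition 5.2]{D}. Squaring an integral lift of a mod $2$ class to
get a number modulo $4$ is the classical idea behind the Pontryagin square,
and a related divisibility by $4$ occurs in \cite[Lemma 6.3]{FKL}. What is
added here is the definition of $w$ by means of $L-2J$. It needs neither a
diagram nor an embedding of $M$ in another manifold, and it makes the
independence of orientations automatic. None of the results of these papers
is used in the proof.

Section \ref{skein} recalls skein modules and their relation to characters.
Section \ref{alg} reviews linking numbers and the product at $\pm\bi$. The
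invariant $w$ is constructed in Section \ref{writhe}, and the theorem is
proved in Section \ref{iso}. The paper ends by determining when the
construction survives in the presence of $2$-torsion.

\section{Kauffman bracket skein modules and characters}\label{skein}

This section fixes conventions and recalls the algebras at $\zeta=\pm1$.

Let $M$ be an oriented three-manifold, possibly with boundary. A {\bf framed
link} is an unoriented link in the interior of $M$, possibly empty, with a
nowhere zero normal vector field. Pictures are drawn in a ball
$B=D^2\times[-1,1]$ oriented as $M$ is, with the field vertical. For
$\zeta\in\bC-\{0\}$, the {\bf skein module} $K_\zeta(M)$ is the complex
vector space on the isotopy classes of framed links, modulo the elements
\begin{align}
&L_\times-\zeta L_0-\zeta^{-1}L_\infty, \label{R1}\\
&\bigcirc\sqcup L+(\zeta^2+\zeta^{-2})L. \label{R2}
\end{align}
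The links $L_\times,L_0,L_\infty$ agree outside $B$ and meet $B$ in $\Tx$,
$\Tz$, $\Ti$ respectively. The circle $\bigcirc$ is drawn without crossings
in a ball that misses $L$. If $L_\times$ is oriented, its oriented smoothing
is $L_0$ when the crossing is positive and $L_\infty$ when it is negative.

All links in one relation have the same class in $H_1(M;\bZ_2)$, so
$K_\zeta(M)$ is graded by this group. If $\bC\cL^0$ denotes the vector space
on the isotopy classes of even framed links, then $K^0_\zeta(M)$ is the
quotient of $\bC\cL^0$ by those relations whose links are even.

When $\zeta=\pm1$, relation (\ref{R1}) shows that a crossing change does not
alter a skein. Disjoint union therefore makes $K_{\pm1}(M)$ a commutative
algebra, and $K^0_{\pm1}(M)$ is a subalgebra.

The remainder of this section is needed only for Corollary \ref{char}. Let
$M$ be compact and connected, with fundamental group $\pi$. Write
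$\cX^{\G}(\pi)$ for the ring of conjugation invariant functions on the affine
scheme $\operatorname{Hom}(\pi,\G)$. The group
$\operatorname{Hom}(\pi,\{\pm1\})$ acts on this ring by twisting
representations. As in \cite{FKL}, the fixed ring $\cX^{\PG}(\pi)$ is called
the {\bf unreduced coordinate ring of the $\PG$-characters that lift to
$\G$}.

\begin{fact}[\cite{Bu,PS}]\label{BPS}
Sending each knot $K$ to the function $\rho\mapsto-\operatorname{Tr}\rho(K)$
defines an isomorphism of algebras $K_{-1}(M)\to\cX^{\G}(\pi)$.
\end{fact}

Twisting by $c$ multiplies the image of a link $L$ by $c([L])$. Hence this
isomorphism carries $K^0_{-1}(M)$ onto $\cX^{\PG}(\pi)$.

\section{Linking numbers and skein algebras at $\pm\bi$}\label{alg}

This section collects the standard properties of linking numbers on which
the proof rests.

Let $a$ and $b$ be disjoint integral $1$-cycles, both null-homologous in $M$.
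Their {\bf linking number} is the intersection number $\lk(a,b)=C\cdot b$,
where $C$ is a $2$-chain with $\partial C=a$. It is independent of $C$,
bilinear and symmetric. The same definition with coefficients in $\bZ_2$
gives the number $\lk_2(L,L')$ for disjoint even links.

Let $z$ and $y$ be null-homologous integer combinations of the oriented
components of one framed link. Write $y^+$ for the result of pushing $y$ a
short distance along the framing, and put
\be \langle z,y\rangle=\lk(z,y^+). \ee
This pairing is bilinear. It is also symmetric. Indeed, if $z^-$ is the
push-off in the opposite direction, then
\[ \lk(z,y^+)=\lk(z^-,y)=\lk(z^+,y)=\lk(y,z^+), \]
because a half turn about the link carries $z^-$ to $z^+$ without meeting
$y$. For an oriented link $L\subset\mathbb{R}^3$ given by a diagram with the
vertical framing, $\langle L,L\rangle$ is the {\bf writhe} $\wri$ of the
diagram, the sum of the signs of its crossings.

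For $\zeta^4=1$, the product of disjoint even links in $K^0_\zeta(M)$ is
\be\label{product} L\cdot L'=\zeta^{2\lk_2(L,L')}\,L\sqcup L'. \ee
At $\pm1$ this is disjoint union, and at $\pm\bi$ it is the product of
\cite[Proposition 4.1]{FKL}. We do not need to assume that the latter is well
defined, since the proof of Theorem \ref{main} will show this for the
manifolds in question.

\section{A writhe modulo $4$}\label{writhe}

In this section $H_1(M;\bZ)$ has no $2$-torsion. We define an invariant of
even framed links and show that it behaves like the writhe of a diagram.

Let $L$ be an even framed link, and orient it arbitrarily. The sequence
\[ H_1(M;\bZ)\xrightarrow{\ 2\ }H_1(M;\bZ)\longrightarrow H_1(M;\bZ_2) \]
is exact, so there is an oriented framed link $J$, disjoint from $L$, with
$[L]=2[J]$ in $H_1(M;\bZ)$.

\begin{definition}
The null-homologous cycle $z=L-2J$ is called a {\bf lift} of $L$. The {\bf
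writhe modulo $4$} of $L$ is
\be w(L)=\langle z,z\rangle \bmod 4. \ee
\end{definition}

\begin{lemma}\label{welldef}
The residue $w(L)$ depends neither on the orientation of $L$ nor on $J$. It
is an isotopy invariant of even framed links.
\end{lemma}

\begin{proof}
Let $z'$ be a second lift, made from any orientation of $L$ and a link $J'$.
After a small isotopy of $J'$ in $M-L$, which does not change
$\langle z',z'\rangle$, the union $L\cup J\cup J'$ is a framed link. Each of
its components has an even coefficient in $z'-z$, so $z'=z+2d$ for an integer
combination $d$ of these components. Now $2[d]=[z']-[z]=0$, and therefore
$[d]=0$, as there is no $2$-torsion. So the pairing is defined on $d$, and
\be\label{square}
\langle z',z'\rangle=\langle z,z\rangle+4\langle z,d\rangle+4\langle d,d\rangle .
\ee
Finally, an isotopy of $L$ extends to an isotopy of $M$, which carries a lift
along and preserves linking numbers.
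\end{proof}

\begin{lemma}\label{local}
Let $L$ and $L'$ be oriented even framed links that agree, with their
orientations, outside a ball $B$ and near its boundary. If they are given in
$B$ by tangle diagrams $T$ and $T'$, then
\be w(L)-w(L')\equiv\wri(T)-\wri(T')\pmod 4. \ee
\end{lemma}

\begin{proof}
The difference $c=L-L'$ is a cycle in $B$. Hence $[L]=[L']$, and one link
$J$, chosen outside $B$, gives lifts $z=L-2J$ and $z'=L'-2J$. By general
position we may assume that $T'$ misses $T^+$. Then
\be \lk(z,z^+)-\lk(z',z'^+)=\lk(c,z^+)+\lk(c^+,z'). \ee
Compute the right side using $2$-chains in $B$ bounded by $c$ and $c^+$. The
result depends only on the two tangles, and not on anything outside $B$. We
may therefore evaluate it in $\mathbb{R}^3$, with $J$ empty, after closing
$T$ and $T'$ to link diagrams by the same arcs. There the left side is
$\wri(T)-\wri(T')$.
\end{proof}

\begin{lemma}\label{union}
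If $L$ and $L'$ are disjoint even framed links, then
\be w(L\sqcup L')\equiv w(L)+w(L')+2\lk_2(L,L')\pmod 4. \ee
\end{lemma}

\begin{proof}
Choose disjoint lifts $z$ and $z'$. Then $z+z'$ is a lift of $L\sqcup L'$, and
\[ \langle z+z',z+z'\rangle=\langle z,z\rangle+\langle z',z'\rangle+2\lk(z,z'). \]
Modulo $2$, a chain bounded by $z$ becomes a chain bounded by $L$, and $z'$
becomes $L'$. So $\lk(z,z')\equiv\lk_2(L,L')\pmod 2$.
\end{proof}

\section{The isomorphism between $K^0_{\bi\zeta}(M)$ and $K^0_\zeta(M)$}\label{iso}

In this section the invariant $w$ is used to rescale links. For an even
framed link $L$ with $n(L)$ components, put
\be \ep(L)=(-1)^{n(L)}\,\bi^{-w(L)}. \ee

\begin{theorem}\label{main}
Let $M$ be an oriented three-manifold with no $2$-torsion in $H_1(M;\bZ)$.
For every $\zeta\in\bC-\{0\}$ the assignment $L\mapsto\ep(L)L$ induces a
linear isomorphism
\be \phi:K^0_{\bi\zeta}(M)\to K^0_\zeta(M). \ee
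If $\zeta^4=1$, then $\phi$ is an isomorphism of algebras. In particular,
$K^0_{\pm\bi}(M)$ and $K^0_{\pm1}(M)$ are isomorphic algebras for every
choice of the two signs.
\end{theorem}

We first compare the values of $\ep$ on the three links in a skein relation.

\begin{lemma}\label{triple}
If $L_\times,L_0,L_\infty$ are even links as in {\rm(\ref{R1})}, then
\be\label{three} \ep(L_\times)=\bi\,\ep(L_0)=-\bi\,\ep(L_\infty). \ee
\end{lemma}

\begin{proof}
Say that two of the three links are {\bf compatible} if their numbers of
components differ by one and they have orientations that agree outside $B$.
Lemma \ref{local} applies to a compatible pair, as follows.
\begin{itemize}
\item For $L_\times$ and $L_0$ the crossing is positive. So
$w(L_\times)=w(L_0)+1$, and $\ep(L_\times)=\bi\,\ep(L_0)$.
\item For $L_\times$ and $L_\infty$ the crossing is negative. So
$w(L_\times)=w(L_\infty)-1$, and $\ep(L_\times)=-\bi\,\ep(L_\infty)$.
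\item For $L_0$ and $L_\infty$ there is no crossing. So $w(L_0)=w(L_\infty)$,
and $\ep(L_0)=-\ep(L_\infty)$.
\end{itemize}
In each case the two corresponding terms of (\ref{three}) are equal. It is
thus enough to find one link that is compatible with both of the others.

The three tangles join the four endpoints on $\partial B$ in the three
possible ways. Exactly one of them joins these points in the same way as the
two arcs outside $B$ do. Let $L_*$ be the corresponding link. The two outer
arcs lie on different components of $L_*$, and on a single component of each
of the other two links. So $L_*$ has one more component than either of them.
Moreover the outer arcs can be oriented independently in $L_*$, so any
orientation of either of the other links is matched outside $B$ by an
orientation of $L_*$. Hence $L_*$ is compatible with both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
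By Lemma \ref{welldef}, $L\mapsto\ep(L)L$ is a linear automorphism of
$\bC\cL^0$. Lemma \ref{local} gives $w(\bigcirc\sqcup L)=w(L)$, so
$\ep(\bigcirc\sqcup L)=-\ep(L)$. By this and Lemma \ref{triple}, the
automorphism acts on the relations at $\bi\zeta$ by
\begin{align*}
L_\times-\bi\zeta L_0+\bi\zeta^{-1}L_\infty
 &\ \mapsto\ \ep(L_\times)\bigl(L_\times-\zeta L_0-\zeta^{-1}L_\infty\bigr),\\
\bigcirc\sqcup L-(\zeta^2+\zeta^{-2})L
 &\ \mapsto\ -\ep(L)\bigl(\bigcirc\sqcup L+(\zeta^2+\zeta^{-2})L\bigr).
\end{align*}
Each relation at $\bi\zeta$ goes to a nonzero multiple of the corresponding
relation at $\zeta$. The automorphism therefore induces an isomorphism $\phi$
of the quotients.

Now let $\zeta^4=1$, and let $L,L'$ be disjoint even links with
$\ell=\lk_2(L,L')$. By Lemma \ref{union},
$\ep(L\sqcup L')=(-1)^\ell\ep(L)\ep(L')$, and so
\be\label{mult}
\phi\bigl((\bi\zeta)^{2\ell}\,L\sqcup L'\bigr)
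=\ep(L)\ep(L')\,\zeta^{2\ell}\,L\sqcup L'.
\ee
For $\zeta=\pm1$ the right side is $\phi(L)\cdot\phi(L')$. So the algebra
structure that $K^0_{\pm\bi}(M)$ inherits through $\phi$ is given by formula
(\ref{product}), which is therefore well defined. Equation (\ref{mult}) now
reads $\phi(L\cdot L')=\phi(L)\cdot\phi(L')$ for all four values of $\zeta$,
and $\phi$ fixes the empty link. We obtain isomorphisms of algebras
\[ K^0_{-\bi}(M)\to K^0_{-1}(M)\to K^0_{\bi}(M)\to K^0_{1}(M)\to K^0_{-\bi}(M).
\qedhere \]
\end{proof}

\subsection{Naturality}
The map $\phi$ depends only on the oriented manifold $M$. It is also
compatible with embeddings.

\begin{prop}
Let $f:N\to M$ be an orientation preserving embedding of three-manifolds,
neither of which has $2$-torsion in its first homology. Then $\phi$ commutes
with the maps of even skein modules induced by $f$.
\end{prop}

\begin{proof}
If $z=\partial C$ is a lift of an even link $L$ in $N$, then
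$f(z)=\partial f(C)$ is a lift of $f(L)$, and $f$ preserves the intersection
number $C\cdot z^+$. So $\ep(f(L))=\ep(L)$.
\end{proof}

\begin{rem}
The map $\phi$ is the isomorphism of \cite{FKL}. The latter is determined by
the rule $\alpha\mapsto(-1)^{n(\alpha)}\alpha$, where $\alpha$ is a system of
disjoint simple closed curves on a Heegaard surface $F$ that represents $0$
in $H_1(F;\bZ_2)$. Such an $\alpha$ bounds a subsurface of $F$. Orient
$\alpha$ as its boundary and take $J$ empty. The vertical push-off of
$\alpha$ misses the subsurface, so $w(\alpha)=0$ and
$\ep(\alpha)=(-1)^{n(\alpha)}$. In particular, the isomorphism of \cite{FKL}
does not depend on $F$, which is Proposition 6.4 of that paper.
\end{rem}

\begin{cor}\label{char}
Let $M$ be compact, connected and oriented, with no $2$-torsion in
$H_1(M;\bZ)$. Then both $K^0_{\bi}(M)$ and $K^0_{-\bi}(M)$ are naturally
isomorphic to the algebra $\cX^{\PG}(\pi_1(M))$.
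\end{cor}

\begin{proof}
Theorem \ref{main} identifies both algebras with $K^0_{-1}(M)$, and Fact
\ref{BPS} identifies this with $\cX^{\PG}(\pi_1(M))$. No spin structure has
to be chosen.
\end{proof}

\subsection{Manifolds with $2$-torsion}
The hypothesis on $M$ was used only in Lemma \ref{welldef}, and the proof of
that lemma shows exactly what is required. Recall that the {\bf linking form}
on the torsion subgroup of $H_1(M;\bZ)$ is given by
$\lambda([a],[b])=\frac1m E\cdot b\in\mathbb{Q}/\bZ$, where $a$ and $b$ are
disjoint cycles and $\partial E=ma$.

\begin{prop}
Let $M$ be any oriented three-manifold. The residue $w(L)$ is independent of
the lift, for all even $L$, if and only if $\lambda(x,x)=0$ for every
$x\in H_1(M;\bZ)$ with $2x=0$. In that case the conclusions of Theorem
\ref{main} hold for $M$.
\end{prop}

\begin{proof}
As before, two lifts satisfy $z'=z+2d$ with $2[d]=0$. Choose chains with
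$\partial C=z$ and $\partial E=2d$. In place of (\ref{square}) we have
\[ \langle z',z'\rangle-\langle z,z\rangle
=2\langle z,2d\rangle+\langle 2d,2d\rangle
=4\,C\cdot d^++2\,E\cdot d^+ . \]
This is divisible by $4$ exactly when
$\lambda([d],[d])=\frac12E\cdot d^+$ vanishes in $\mathbb{Q}/\bZ$. Every $x$
with $2x=0$ occurs as $[d]$ for a pair of lifts of the empty link. The rest
of the proof of Theorem \ref{main} is unchanged.
\end{proof}

The condition holds, for example, if $M$ is compact and $H_1(M;\bZ)$ has no
direct summand $\bZ_2$. In that case every $x$ with $2x=0$ equals $2y$ for
some $y$ with $4y=0$, and $\lambda(x,x)=\lambda(4y,y)=0$.

It fails for $\mathbb{RP}^3$. There the generator $x$ has
$\lambda(x,x)=\frac12$, and the choices $J=\emptyset$ and $J=\mathbb{RP}^1$
assign the values $0$ and $2$ to the empty link. For closed $M$ the condition
is equivalent to the vanishing of the cube class of \cite{D} (see the proof
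of Lemma 4.8 there), and Theorem A of that paper describes the vector space
$K^0_{\pm\bi}(M)$ whether or not the condition holds.

\begin{thebibliography}{FKL}

\bibitem[Ba]{Ba} J.~W. Barrett, {\em Skein spaces and spin structures},
Math. Proc. Cambridge Philos. Soc. {\bf 126} (1999), 267--275.

\bibitem[Bu]{Bu} D.~Bullock, {\em Rings of $SL_2(\bC)$-characters and the
Kauffman bracket skein module}, Comment. Math. Helv. {\bf 72} (1997),
521--542.

\bibitem[D]{D} R.~Detcherry, {\em Kauffman bracket skein modules at fourth
roots of unity and $PSL_2(\bC)$-character varieties}, arXiv:2612.22275.

\bibitem[FKL]{FKL} C.~Frohman, J.~Kania-Bartoszynska and T.~L\^e, {\em Skein
algebras of three-manifolds at $4$th roots of unity}, New York J. Math.
{\bf 29} (2023), 1075--1096. Statements are numbered as in arXiv:2212.04558.

\bibitem[Ma]{Ma} J.~March\'e, {\em The Kauffman skein algebra of a surface at
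$\sqrt{-1}$}, Math. Ann. {\bf 351} (2011), 347--364.

\bibitem[PS]{PS} J.~H. Przytycki and A.~S. Sikora, {\em On skein algebras and
$Sl_2(\bC)$-character varieties}, Topology {\bf 39} (2000), 115--148.

\bibitem[S]{S} A.~S. Sikora, {\em Skein modules at the $4$th roots of unity},
J. Knot Theory Ramifications {\bf 13} (2004), 571--585.

\end{thebibliography}

\end{document}
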